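# Polynomial relations between Hecke eigenvalues in every genus and every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Weiss proved that two genus 2 Siegel eigenforms with maximal Galois image are twists of each other if their Hecke eigenvalues satisfy a polynomial relation on a set of primes of positive density. We remove the large image hypothesis. We then extend the theorem to Siegel forms of every genus, to polarizable regular algebraic cusp forms on $GL_n$, and, with explicit exceptions, to irreducible $\ell$-adic representations of any dimension. The main tool is the fact that an irreducible character, on any component of a reductive group, has squarefree edge polynomials.

## 1. Introduction

### 1.1 Previous results

Let $\pi,\pi'$ be cuspidal representations of $GSp_4(\mathbb A_\mathbb Q)$ of holomorphic weights $k_1\ge k_2\ge2$ and $k_1'\ge k_2'\ge2$. Assume that their transfers to $GL_4$ exist, are cuspidal, and are neither automorphic inductions nor symmetric cubes. Suppose their $T(p)$-eigenvalues satisfy $P(a_p,a_p')=0$, with $P\ne0$, on a set of positive upper density. Kumar and Weiss [KW, Theorem 1.1] proved that the weights then agree and the transfers are twists of each other.

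Their Theorem 1.3 lets $P$ involve the other Hecke eigenvalues, and they also treat non-CM elliptic newforms. The proof needs each Galois image to be Zariski dense in $GSp_4$, respectively $GL_2$.

To my knowledge these are the best results for arbitrary $P$. In higher dimension, Rajan [R1, R2] treated special relations such as $x=y$ and $x^m=y^m$. He deduced twist equivalence from positive density for irreducible representations with connected monodromy group. In arbitrary genus, Atobe [At] proved strong multiplicity one in level one and scalar weight, assuming that the full Satake parameters agree at almost all primes.

### 1.2 New results

Let $K$ be a number field and $q_v$ the norm of a finite place $v$. Call a set of places **thin** if it has $O(x/(\log x)^{1+\delta})$ elements of norm at most $x$, for some $\delta>0$. A set of positive upper density is not thin. Neither is a set with $\sum q_v^{-1}=\infty$.

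Call two sequences $(a_v),(a_v')$ **related** if there is a non-zero $P\in\mathbb C[x,y]$ such that
$$P(a_v,a_v')=0\quad\text{and}\quad a_va_v'\ne0$$
on a set that is not thin. Call them **weakly related** if the same holds with $P(q_v,a_v,a_v')$ for some non-zero $P\in\mathbb C[z,x,y]$. For example, a relation between normalised eigenvalues gives a weak relation. The condition $a_va_v'\neq0$ is needed because the eigenvalues of induced forms vanish on sets of positive density.

We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Galois representations are continuous, semisimple and unramified almost everywhere. The *monodromy group* is the Zariski closure of the image. *Strongly irreducible* means irreducible on every open subgroup. We write $\kappa$ for the cyclotomic character, so $\kappa(\mathrm{Frob}_v)=q_v$.

**Theorem 1.** Let $\rho,\rho'$ be irreducible $\ell$-adic representations of $G_K$ with infinite images, of any dimensions. Suppose their Frobenius traces are related. Then there are a finite extension $L/K$ and strongly irreducible constituents $\sigma\subset\rho|_{G_L}$, $\sigma'\subset\rho'|_{G_L}$ such that either

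- $\sigma\cong\sigma'$, or
- the monodromy group of $\sigma\oplus\sigma'$ has Lie algebra $\mathfrak{gl}_1$, $\mathfrak{sl}_2^r$ or $\mathfrak{sl}_3^r$ for some $r\geq 1$.

Next consider two classes of cuspidal representations $\Pi$ of $GL_n(\mathbb A_K)$.

- **(a)** $K$ is totally real or CM, $n\ge2$, and $\Pi$ is regular algebraic and polarizable.
- **(b)** $K=\mathbb Q$, $n=4$, and $\Pi$ is the transfer of a genus 2 form of weight $k_1\ge k_2\ge2$. Automorphic inductions and symmetric cubes are allowed.

Let $\rho$ be the attached Galois representation, for a prime $\ell$ chosen as in §2. Then $a_v=\operatorname{tr}\rho(\mathrm{Frob}_v)$ is the Hecke eigenvalue. Call $\Pi$ **primitive** if $\{v:a_v=0\}$ has density zero. By Lemma 11 this set is then thin, and in class (b) primitive means "not an automorphic induction".

**Theorem 2.** Let $\Pi,\Pi'$ belong to the same class over $K$, with ranks $n,n'$.

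1. Suppose $\det\rho$ has infinite order, which is automatic in class (b).
   - If $\Pi$ is primitive, the eigenvalues are related if and only if $n=n'$ and $\Pi'\cong\Pi\otimes\chi$ with $\chi$ of finite order.
   - If $K$ is totally real, then, with no primitivity assumption, they are related if and only if $\rho$ and $\rho'$ become isomorphic over a finite extension.
2. Suppose both are primitive and $n=n'$. The eigenvalues are weakly related if and only if $\rho'\cong\rho\otimes\chi\kappa^m$ with $\chi$ of finite order and $m\in\mathbb Z$. In class (b), $m=0$.

This contains [KW, Theorem 1.1] and settles the induced and symmetric cube cases excluded there.

Now let $\pi$ be a cuspidal representation of $GSp_{2g}(\mathbb A_\mathbb Q)$, $g\ge1$, of holomorphic weight $k_1\ge\dots\ge k_g>g$ and finite order central character $\epsilon$. Put $h_i=k_i-i$ and $w=\sum h_i>0$. Let $\alpha_0,\dots,\alpha_g$ be the Satake parameters at $p$, with $\alpha_0^2\alpha_1\cdots\alpha_g=\epsilon(p)$. The $T(p)$-eigenvalue is $a_p=p^{w/2}\alpha_0\prod_{i\ge1}(1+\alpha_i)$. The *standard parameter* $\gamma_p\in SO_{2g+1}(\mathbb C)$ has eigenvalues $1,\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$. Hence
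$$a_p^2=\tfrac12\,\epsilon(p)\,p^w\det(1+\gamma_p).\tag{1}$$

A *standard transfer* of $\pi$ is an automorphic representation of $GL_{2g+1}$ with Satake parameters $\gamma_p$ for almost all $p$ and infinitesimal character $\{0,\pm h_1,\dots,\pm h_g\}$. Arthur's classification [Ar] provides one. As in [KW], we make its existence a hypothesis.

**Theorem 3.** Let $\pi,\pi'$ have any genera $g,g'$ and any levels, and suppose they have cuspidal standard transfers. Their $T(p)$-eigenvalues are related if and only if $g=g'$ and the standard transfers are isomorphic. In that case the weights agree. If $g=g'$, it suffices that the eigenvalues be weakly related.

If $2g+1$ is squarefree, then $\{p:a_p=0\}$ is thin.

Suppose $\epsilon=\epsilon'$. Xu [X, Theorem 1.1], using [Ar], shows that cuspidal representations with the same central character and the same cuspidal standard transfer lie in one global packet up to quadratic twist. The conclusion of Theorem 3 then says that $\pi_p'\cong\pi_p\otimes\chi_p$ for almost all $p$, for a Dirichlet character $\chi$ with $\chi^2=1$.

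In level one we need no condition on the transfer. Thus Saito–Kurokawa, Ikeda and Miyawaki lifts are allowed. The next theorem uses [Ar].

**Theorem 4.** Let $F,F'$ be cuspidal eigenforms for $Sp_{2g}(\mathbb Z)$ and $Sp_{2g'}(\mathbb Z)$, with $k_g>g$ and $k'_{g'}>g'$. Suppose $P(a_p,a_p')=0$ on a set that is not thin, with $P\neq0$. Then the genera, the weights and almost all standard parameters agree. For scalar weights, $F'\in\mathbb CF$.

Finally, we extend [KW, Theorem 1.3] to any number of forms of any genera. Put
$$\mathbf a_p(\pi)=(a_p,\ \operatorname{tr}\gamma_p,\ \operatorname{tr}\wedge^2\gamma_p,\ \dots,\ \operatorname{tr}\wedge^{g-1}\gamma_p)\in\mathbb C^g.$$

**Theorem 5.** Let each of $\pi_1,\dots,\pi_r$ be either

- a genus 2 form as in [KW], or
- a form as in Theorem 3 with $h_1\ne h_i+h_j$ for all $i,j$. This inequality holds for every scalar weight $k\ge2g$.

Suppose no two of them have the same standard parameters at almost all primes. Then for every non-zero polynomial $P$, the set of $p$ with $P(p,\mathbf a_p(\pi_1),\dots,\mathbf a_p(\pi_r))=0$ is thin.

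## 2. Arithmetic inputs

We use the following known results.

**(G1)** Let $\Pi$ be regular algebraic, polarizable and cuspidal over a totally real or CM field. There is a representation $\rho$ which is unramified at the places $v\nmid\ell$ where $\Pi$ is. Its Frobenius eigenvalues there are the Satake parameters of $\Pi\otimes|\det|^{(1-n)/2}$. It is de Rham, with distinct Hodge–Tate weights given by the infinitesimal character, and it is crystalline if $\Pi$ is unramified above $\ell$. Over a totally real field it is self-dual up to twist. See [BLGGT, Theorem 2.1.1] and [PT, §1].

For finitely many such $\Pi$, the representations $\rho$ are simultaneously irreducible for a set of $\ell$ of positive density. This is [PT, Theorem 1.7], applied to primes whose Frobenius is complex conjugation in a Galois CM field containing all the coefficient fields that occur there.

**(G2)** In class (b), $\rho$ takes values in $GSp_4$, with similitude character $\epsilon\kappa^{k_1+k_2-3}$. For a set of $\ell$ of density one, it is irreducible and crystalline, with Hodge–Tate weights $0,k_2-2,k_1-1,k_1+k_2-3$ [W, Theorem 1.1 and §3]. For the forms of [KW], its monodromy group is $GSp_4$ for a set of $\ell$ of density one [KW, §3.2].

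We always choose $\ell$ so that these properties hold for all the forms under discussion.

**(G3)** The Hodge–Tate weights of a Hodge–Tate representation are the weights of a cocharacter of its monodromy group [Sen]. If they are distinct, a maximal torus therefore acts with weights of multiplicity one.

The next lemma is the Chebotarev method of Serre and Rajan [R1].

**Lemma 6.** Let $G$ be the monodromy group of a Galois representation and $\phi$ a regular class function on $G$. Consider the places $v$ such that $\phi(\mathrm{Frob}_v)=0$ but $\phi$ is not identically zero on the component containing $\mathrm{Frob}_v$. They form a thin set.

*Proof.* The image $\Gamma$ is a compact $\ell$-adic Lie group. Let $Z\subset\Gamma$ be the set of zeros of $\phi$ lying in components on which $\phi\not\equiv0$. It is closed, analytic and stable under conjugation.

The Zariski closure of any open subgroup of $\Gamma$ contains $G^\circ$. Hence $Z$ has empty interior, so it is empty or has smaller dimension than $\Gamma$. By [Se, Théorèmes 8 and 10], the places with Frobenius in such a set form a thin set. ∎

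In particular, let $\psi$ be a second regular class function. If $\phi(\mathrm{Frob}_v)=0\ne\psi(\mathrm{Frob}_v)$ on a set that is not thin, then on some component $\phi\equiv0$ and $\psi\not\equiv0$.

## 3. Algebraically dependent Laurent polynomials

Let $X$ be a lattice, and write elements of $\mathbb C[X]$ as $f=\sum c_\mu e^\mu$. For a real linear form $\xi$ on $X$, let $\deg_\xi f$ be the maximum of $\xi$ on $\operatorname{supp}f$. Let $\operatorname{in}_\xi f$ be the sum of the terms attaining this maximum. Then $\operatorname{in}_\xi$ is multiplicative. For a non-constant polynomial $A$,
$$\deg_\xi u>0\quad\Longrightarrow\quad\operatorname{in}_\xi A(u)=c\,(\operatorname{in}_\xi u)^{\deg A}\ \text{ with }c\ne0.\tag{2}$$

Call $\xi$ an **edge form** if its kernel in $X$ has rank one. Call a pair $f,f'$ **collinear** if their supports lie on a common line through $0$.

The first lemma is a variant of a classical argument for polynomials.

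**Lemma 7.** Let $f,f'\in\mathbb C[X]$ be non-constant, algebraically dependent and not collinear. Then $f=A(u)$ and $f'=A'(u)$, where $A,A'$ are polynomials and $u\in\mathbb C[X]$ has support on no line through $0$.

*Proof.* A subfield of $\mathbb C(x_1,\dots,x_r)$ of transcendence degree one over $\mathbb C$ is rational, by the Gordan–Igusa form of Lüroth's theorem [Sc, Chapter 1]. So the integral closure $R$ of $\mathbb C[f,f']$ in $\mathbb C(f,f')$ is the coordinate ring of $\mathbb P^1$ minus a non-empty finite set. Since $\mathbb C[X]$ is integrally closed, $R\subset\mathbb C[X]$.

Suppose at least two points are removed. Then $R$ has a non-constant unit, which must be a monomial $ce^{m\nu}$ with $\nu$ primitive and $m\neq0$. So $f,f'$ are algebraic over $\mathbb C(e^\nu)$. This field is algebraically closed in the fraction field of $\mathbb C[X]$, so the pair is collinear, a contradiction.

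Hence one point is removed and $R=\mathbb C[u]$. If $\operatorname{supp}u$ lay on a line through $0$, the pair would again be collinear. ∎

**Lemma 8.** In Lemma 7, suppose $\operatorname{in}_\xi f$ and $\operatorname{in}_\xi f'$ are squarefree in $\mathbb C[X]$ for every edge form $\xi$. Then $f'=af+b$ for constants $a\ne0$ and $b$.

*Proof.* The convex hull of $\operatorname{supp}u\cup\{0\}$ has dimension at least two. A two-dimensional face has at least three edges, and at most two of them contain $0$. Choose an edge not containing $0$. Its endpoints lie in $\operatorname{supp}u$.

The linear forms maximised exactly on this edge form a non-empty open subset of the annihilator of its direction. So one of them, $\xi$, is an edge form. Then $\deg_\xi u>0$, and $\operatorname{in}_\xi u$ is not a unit. By (2), $\deg A=\deg A'=1$. ∎

**Lemma 9.** Let $M,M'$ be non-empty finite multisets in $X\setminus\{0\}$, stable under negation. Let $f,f'$ be non-zero monomial multiples of
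$$\prod_{\mu\in M}(1+e^\mu)\quad\text{and}\quad\prod_{\mu\in M'}(1+e^\mu).$$
If $f,f'$ are algebraically dependent and not collinear, then $M$ and $M'$ have the same underlying set.

*Proof.* Apply Lemma 7, and put $d=\deg A$, $d'=\deg A'$. Fix a primitive $\nu\in X$ and an edge form $\xi$ with kernel $\mathbb Z\nu$. It is not identically zero on $\operatorname{supp}u$, so after changing its sign we have $\deg_\xi u>0$. By (2), $(\operatorname{in}_\xi f)^{d'}$ and $(\operatorname{in}_\xi f')^d$ are proportional.

Put $y=e^\nu$, and let $m_j,m_j'$ be the multiplicities of $j\nu$ in $M,M'$. Up to a unit,
$$\operatorname{in}_\xi f=\prod_{j\ge1}(1+y^j)^{2m_j},$$
and similarly for $f'$. A primitive $2j$-th root of unity is a root of $1+y^j$, but not of $1+y^i$ for $0<i<j$. Thus the $1+y^j$ are multiplicatively independent modulo units, and $d'm_j=dm_j'$ for all $j$. ∎

## 4. Characters on a component of a reductive group

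Let $G$ be a complex reductive group, possibly disconnected. Fix a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$. Put $X=X^*(T)$, let $W$ be the Weyl group of $G^\circ$, and write $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$. Give $X_\mathbb R$ an inner product invariant under the finite group $N_G(T)/T$.

Let $C$ be a component of $G$, and choose $\theta\in C$ normalising $B$ and $T$. Let $V$ be a representation of the group generated by $\theta$ and $T$, with weight spaces $V[\mu]$. The function $t\mapsto\operatorname{tr}(\theta t\mid V)$ on $T$ is
$$f_V=\sum_{\theta\mu=\mu}\operatorname{tr}(\theta\mid V[\mu])\,e^\mu\in\mathbb C[X].$$

Put $\Delta^\pm(t)=\det(1-\theta t\mid\mathfrak n^\pm)$. Expanding in exterior powers shows that both have constant term $1$, so they are non-zero.

Consider the map $G^\circ\times T\to C$, $(x,t)\mapsto x\theta tx^{-1}$. Its differential at $(1,t)$ has image $(\operatorname{Ad}(\theta t)^{-1}-1)\mathfrak g+\mathfrak t$. This is all of $\mathfrak g$ when $\Delta^+(t)\Delta^-(t)\neq0$. So the map is dominant, which gives a classical fact:

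**(3)** A regular class function that vanishes on $\theta T$ vanishes on $C$.

Let $V$ be an irreducible representation of $G$. By Clifford's theorem, the highest weights of $V|_{G^\circ}$ form a single orbit $\Lambda(V)$ under the normaliser of $(B,T)$. The corresponding irreducible representations $V_\lambda$ occur with equal multiplicities.

**Proposition 10.** Let $V,V'$ be irreducible representations of $G$ on which $G^\circ$ acts non-trivially. Suppose the restrictions of their characters to $C$ are non-zero and algebraically dependent. Then either $\Lambda(V)=\Lambda(V')$, or the following holds.

The pair $f_V,f_{V'}$ is collinear, and the two supports contain non-zero weights $\lambda\in\Lambda(V)$ and $\lambda'\in\Lambda(V')$ respectively. Moreover, either

- **(E1)** $\lambda$ is orthogonal to all roots, or
- **(E2)** $\lambda$ is a positive multiple of the sum of the simple roots of an ideal of $\mathfrak g$ isomorphic to $\mathfrak{sl}_2^r$ or $\mathfrak{sl}_3^r$.

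*Proof.* Write $f,f',\Lambda,\Lambda'$ for $f_V,f_{V'},\Lambda(V),\Lambda(V')$.

*Step 1: extreme weights.* All elements of $\Lambda$ have the same non-zero length. This is the greatest length of a weight of $V$. The weights of $V_\lambda$ attaining it are those in $W\lambda$, each with multiplicity one.

Only the $\theta$-stable isotypic components $V_\lambda\otimes M_\lambda$ contribute to the character on $C$. On such a component, $\theta$ acts as a tensor product $\theta_\lambda\otimes\theta_\lambda^M$ by Schur's lemma. The character is non-zero on $C$, so $\operatorname{tr}\theta_\lambda^M\ne0$ for some $\lambda$. Fix this $\lambda$.

If $s\in W$ commutes with $\theta$, the coefficient of $e^{s\lambda}$ in $f$ is a non-zero multiple of $\operatorname{tr}\theta^M_\lambda$. Thus $s\lambda\in\operatorname{supp}f$. In particular $\lambda\in\operatorname{supp}f$, and $f$ is non-constant. Choose $\lambda'\in\Lambda'$ in the same way.

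*Step 2: edge polynomials are squarefree.* Let $\delta$ be half the sum of the positive roots. Taking the trace of $\theta t$ on the complex $\wedge^\bullet\mathfrak n^-\otimes V$ gives
$$\Delta^-(t)f(t)=\sum_i(-1)^i\operatorname{tr}\big(\theta t\mid H_i(\mathfrak n^-,V)\big).$$
By Kostant's theorem [Ko], the weights of $H_\bullet(\mathfrak n^-,V_\mu)$ are $s(\mu+\delta)-\delta$ for $s\in W$.

The normaliser of $(B,T)$ fixes $\delta$, so $|\mu+\delta|$ is the same for all $\mu\in\Lambda$. Hence the support of $\Delta^-f$ lies on a sphere centred at $-\delta$.

A line meets a sphere in at most two points. So for an edge form $\xi$, the Laurent polynomial $\operatorname{in}_\xi(\Delta^-f)$ has at most two terms, and is therefore squarefree. Its factor $\operatorname{in}_\xi f$ is squarefree too. The same holds for $f'$.

*Step 3: the non-collinear case.* By Lemma 8, the supports of $f$ and $f'$ agree away from $0$. By Step 1, $|\lambda|=|\lambda'|$, and $\lambda$ is a dominant weight of $V'$ of greatest length. Thus $\lambda\in\Lambda'$, and the two orbits coincide.

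*Step 4: the collinear case.* Suppose (E1) fails. Choose a $\theta$-orbit $J$ of simple roots not orthogonal to $\lambda$. Let $s_J$ be the longest element of the Weyl group of $J$. It commutes with $\theta$, so $s_J\lambda\in\operatorname{supp}f\subset\mathbb Q\lambda$. As $s_J\lambda\ne\lambda$, we get $s_J\lambda=-\lambda$.

Now $2\lambda=\lambda-s_J\lambda$ is a $\theta$-invariant non-negative combination of $J$. So it is a positive multiple of $\sum_{\alpha\in J}\alpha$. Since $\lambda$ is dominant, no simple root outside $J$ is adjacent to $J$.

Thus $J$ is a union of components of the Dynkin diagram, and $\theta$ permutes its vertices transitively. All its vertices have the same valency and the same length. A Dynkin diagram is a forest, so $J$ has type $A_1^r$ or $A_2^r$. ∎

**Proof of Theorem 1.** Let $G$ be the monodromy group of $\rho\oplus\rho'$. Lemma 6 gives a component satisfying the hypotheses of Proposition 10. Let $G_L$ be the preimage of $G^\circ$.

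If $\Lambda=\Lambda'$, take a common constituent. Otherwise take $\sigma=V_\lambda$ and $\sigma'=V_{\lambda'}$. These highest weights are proportional. So $\mathfrak g$ acts on $\sigma\oplus\sigma'$ with image $\mathfrak{gl}_1$ in case (E1), and with image the stated ideal in case (E2). ∎

The exceptions in Proposition 10 are necessary. The characters $z,z^2$ of $\mathbb G_m$ give (E1). For (E2), suppose $G^\circ$ is semisimple and $\theta$ permutes all simple roots transitively. Then $X^\theta$ has rank one, so by (3) any two characters are algebraically dependent on $C$.

## 5. Proof of Theorem 2

**Lemma 11.** In either class, $\Pi$ is primitive if and only if $\rho$ is strongly irreducible. In that case $\{v:a_v=0\}$ is thin. In class (b), this happens if and only if $\Pi$ is not an automorphic induction.

*Proof.* Let $G\subset GL(V)$ be the monodromy group. If $G^\circ$ acts irreducibly, it spans $\operatorname{End}V$. The trace then vanishes identically on no component, and Lemma 6 applies.

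Suppose instead that $V|_{G^\circ}$ is reducible. We show that $V$ is induced from a proper subgroup of finite index. A transitive permutation group of degree greater than one has an element without fixed points, so $a_v=0$ will then hold on a set of positive density.

In class (a), $V|_{G^\circ}$ is multiplicity-free by (G3), so $V$ is induced by Clifford's theorem.

In class (b), we find two complementary planes permuted by $G$. There are one, two or four isotypic components.

- If there are two, take these.
- If there are four, they are lines, and the symplectic form pairs them into two planes.
- If there is one, note that $G^\circ$ does not act by scalars, because the Hodge–Tate weights are not all equal. So $V=U\otimes M$ with both factors of dimension two, and the image of $G^\circ$ contains $SL(U)$. The symplectic form is the product of the alternating form on $U$ and a symmetric form on $M$. The latter has two isotropic lines $L_\pm$, and $G$ permutes the planes $U\otimes L_\pm$.

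So in class (b), $\rho$ is induced from a quadratic field. Then $\Pi$ has a quadratic self-twist and is an automorphic induction [AC]. Conversely, an automorphic induction has $a_p=0$ on a set of positive density. ∎

**Part 1.** Suppose the eigenvalues are related. Let $G$ be the monodromy group of $\rho\oplus\rho'$, acting on $V\oplus V'$. Apply Lemma 6 and Proposition 10. We rule out both exceptions.

In case (E2), all weights of $V$ lie in the span of the roots. Then $\det V$ is trivial on $G^\circ$, contrary to hypothesis.

In case (E1), the constituents of $V|_{G^\circ}$ are one-dimensional. This is impossible if $\Pi$ is primitive. Suppose instead that $K$ is totally real. Then $V\cong V^\vee\otimes\eta$ for a character $\eta$ of $G$. It is non-zero in $X$, since $\eta^n=(\det V)^2$.

The coefficient of $e^{\eta-\lambda}$ in $f_V$ is $\eta(\theta)\operatorname{tr}(\theta^{-1}\mid V[\lambda])$. A power of $\theta$ lies in $T$, so the eigenvalues of $\theta$ on $V[\lambda]$ have the form $c\zeta_i$, with $\zeta_i$ roots of unity. Since $\sum\zeta_i\ne0$, also $\sum\zeta_i^{-1}\ne0$. Thus $\eta-\lambda\in\operatorname{supp}f_V\subset\mathbb Q\lambda$.

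In case (E1) all weights of $V$ have the same length, so $\eta-\lambda=\pm\lambda$. As $\eta\ne0$, we get $2\lambda=\eta$. Hence $\Lambda(V)=\{\lambda\}$ and $G^\circ$ acts on $V$ by scalars. This is impossible, because the Hodge–Tate weights are not all equal.

Therefore $\Lambda(V)=\Lambda(V')$. The multiplicities agree: they are $1$ in class (a), and the dimensions are equal in class (b). So $V\cong V'$ on $G^\circ$.

If $\Pi$ is primitive, $\operatorname{Hom}_{G^\circ}(V,V')$ is a line on which $G/G^\circ$ acts by a character $\chi$. Then $\rho'\cong\rho\otimes\chi$, and strong multiplicity one for $GL_n$ gives $\Pi'\cong\Pi\otimes\chi$.

Conversely, either conclusion gives $V\cong V'$ on $G^\circ$. Then $a_v=a_v'\neq0$ for all $v$ with $\mathrm{Frob}_v\in G^\circ$, apart from a thin set.

**Part 2.** Let $G$ be the monodromy group of $\rho\oplus\rho'\oplus\kappa$, and let $H$ be the derived group of $G^\circ$. Both $V$ and $V'$ are irreducible under $H$. By Lemma 6, $P(\kappa,\operatorname{tr}_V,\operatorname{tr}_{V'})=0$ on some component $C$.

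Since $\kappa(C)=\mathbb G_m$, we can choose $c\in C$ with $P(\kappa(c),x,y)\ne0$. The two traces are then algebraically dependent on $cH$. They are non-zero there, since $H$ spans each of $\operatorname{End}V$ and $\operatorname{End}V'$.

Rescale the actions of $c$ on $V$ and $V'$ to have determinant one. A power of the resulting element of $GL(V)\times GL(V')$ lies in $H$. Together with $H$ it therefore generates a reductive group with identity component $H$.

By Proposition 10, the highest weights of $V|_H$ and $V'|_H$ are proportional. They are dominant and non-zero, and $n=n'$, so Weyl's dimension formula shows that they are equal. Hence $V'\cong V\otimes\psi$ for a character $\psi$ of $G$.

Suppose $\kappa$ and $\psi$ were multiplicatively independent on $G^\circ$. Then $(\kappa,\psi):C\to\mathbb G_m^2$ would be surjective. The function $\operatorname{tr}_V$ is non-constant on every coset of $H$, because $H$ acts irreducibly and non-trivially. So $P(\kappa,\operatorname{tr}_V,\psi\operatorname{tr}_V)=0$ would force $P=0$.

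Thus $\psi^a=\kappa^b$ for some integers with $a\neq0$. The character $\psi$ occurs in $V'\otimes V^\vee$, so it is Hodge–Tate, and $a\mid b$. This gives $\psi=\chi\kappa^m$. In class (b) the smallest Hodge–Tate weight of both representations is $0$, so $m=0$.

Conversely, if $\chi^d=1$, then $(a_v')^d=q_v^{md}a_v^d$. ∎

## 6. Siegel forms of arbitrary genus

### 6.1 The monodromy group

Let $\pi$ have cuspidal standard transfer. By (G1) and a Tate twist, there is an irreducible $\rho$ on a space $V$ of dimension $2g+1$ whose Frobenius eigenvalues are those of $\gamma_p$. Its Hodge–Tate weights are $0,\pm h_i$. It is self-dual of odd dimension and has determinant one, so it takes values in $SO(V)$.

Let $G$ be the monodromy group of $\rho$, or of a sum of such representations.

By (G3), the weights of $V$ have multiplicity one. They are stable under negation and odd in number, so $0$ is a weight. The unique constituent of $V|_{G^\circ}$ having the weight $0$ is stable under $G$. Hence $V|_{G^\circ}$ is irreducible.

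The centre of $G^\circ$ acts on $V$ by scalars and fixes $V[0]$, so it acts trivially. Therefore
$$G^\circ=\prod_iH_i,\qquad V=\bigotimes_iV_i,$$
with each $H_i$ simple and adjoint. Each $V_i$ is irreducible, self-dual, of odd dimension, and has weights of multiplicity one.

By Howe's classification [H, Theorem 4.6.3], the non-trivial representations with these properties are

- $\operatorname{Sym}^{2m}$ for $PGL_2$,
- the standard representation of $SO_{2m+1}$,
- the 7-dimensional representation of $G_2$.

In particular, no $H_i$ has an outer automorphism.

Since $G^\circ$ is semisimple, Goursat's lemma shows that adjoining $\kappa$ gives the monodromy group $G\times\mathbb G_m$.

### 6.2 The function $\det(1+x)$ on a component

Put $D(x)=\det(1+x\mid V)$. In a component $C$, choose $\theta$ preserving a pinning. It permutes the $H_i$, and a power of $\theta$ that stabilises $H_i$ acts trivially on it. Use $\theta$ to identify the pairs $(H_i,V_i)$ within each cycle.

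By Schur's lemma, $\theta$ acts on $V$ as a scalar $c$ times the corresponding permutation of tensor factors. Both operators are orthogonal, so $c=\pm1$. The permutation of factors permutes a basis of weight vectors. Hence
$$D(\theta t)=\prod_O\big(1-(-c)^{|O|}e^{\mu_O}(t)\big),\qquad\mu_O=\sum_{\mu\in O}\mu,$$
where $O$ runs over the $\theta$-orbits of weights of $V$.

Assume $D\not\equiv0$ on $C$. By (3), this product is non-zero. The orbit $\{0\}$ then forces $c=1$.

Suppose a factor $H_i$ acting non-trivially on $V$ lay in a cycle of even length $2m$. Take a non-zero weight $\beta$ of $V_i$. Then $\beta-\theta^m\beta$ is a weight of $V$ whose orbit has size $2m$ and sum $0$. This orbit contributes the factor $0$, a contradiction.

So all orbits have odd size, and
$$D(\theta t)=\prod_O\big(1+e^{\mu_O}(t)\big).\tag{4}$$
Let $\Sigma$ be the set of all $\mu_O$. It contains $0$ and the highest weight $\lambda$ of $V$. The multiset of the $\mu_O$ is stable under negation.

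### 6.3 Proof of Theorem 3

Let $G$ be the monodromy group of $\rho\oplus\rho'$, and suppose the eigenvalues are weakly related by $P$. The product of the four polynomials $P(z,\pm x,\pm y)$ is a non-zero polynomial in $z,x^2,y^2$.

Pass to a non-thin subset on which $\epsilon(p)$ and $\epsilon'(p)$ are constant. By (1) and Lemma 6, there are a component $C$ and a polynomial $Q\neq0$ with
$$Q(z,z^wD,z^{w'}D')=0\ \text{ on }C\times\mathbb G_m,\qquad DD'\not\equiv0\ \text{ on }C.$$
If the eigenvalues are related, we may take $Q$ independent of its first variable.

Let $f,f'$ be the Laurent polynomials (4), with associated sets $\Sigma,\Sigma'$. We show that the highest weights $\lambda,\lambda'$ of $V,V'$ are equal.

*Step 1: reduction to $\Sigma=\Sigma'$.* In the related case, $z^wf$ and $z^{w'}f'$ are algebraically dependent in $\mathbb C[X\oplus\mathbb Z]$. The support of $z^wf$ has at least two points, all with last coordinate $w\neq0$. So the pair is not collinear, and Lemma 9 gives $\Sigma=\Sigma'$.

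In the weakly related case with $g=g'$, specialising $z$ shows that $f,f'$ are algebraically dependent. If they are not collinear, Lemma 9 again gives $\Sigma=\Sigma'$. If they are collinear, then $\lambda$ and $\lambda'$ are proportional, because $1+e^\lambda$ divides $f$ and $1+e^{\lambda'}$ divides $f'$. Weyl's dimension formula then gives $\lambda=\lambda'$ directly.

*Step 2: $\Sigma=\Sigma'$ implies $\lambda=\lambda'$.* Let $J$ be a $\theta$-orbit of simple roots. It has one root in each factor of a cycle. Let $\xi_J(\mu)$ be the sum of the coefficients of the roots of $J$, when $\mu$ is written in terms of simple roots. This linear form is $\theta$-invariant.

The weight $\lambda$ is $\theta$-invariant and lies in the root lattice. So all roots of $J$ have the same coefficient $m_J\in\mathbb Z_{\ge0}$ in $\lambda$.

Put $M_J=\max_\Sigma\xi_J$. It is positive exactly when the factors in that cycle act non-trivially on $V$. Since $\Sigma=\Sigma'$, every $H_i$ acts non-trivially on both $V$ and $V'$.

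Let $N$ be the least common multiple of the cycle lengths. Every orbit has size at most $N$, so
$$M_J\le N\xi_J(\lambda)=N|J|m_J.$$

For each cycle of length greater than one, choose a simple root of one of its factors that is not orthogonal to $\lambda$. Subtract all the chosen roots from $\lambda$. The result $\mu$ is a weight of $V$ whose orbit has size exactly $N$.

We have $\xi_J(\mu)\ge|J|m_J-1$ if $|J|>1$, and $\xi_J(\mu)=m_J$ if $|J|=1$. In either case
$$M_J\ge N\xi_J(\mu)>N|J|(m_J-1).$$
Therefore $m_J=\lceil M_J/(N|J|)\rceil$. The same formula gives the coefficients of $\lambda'$, so $\lambda=\lambda'$.

*Step 3: conclusion.* We now have $g=g'$ and $\rho'\cong\rho\otimes\chi$ for a character $\chi$ of $G/G^\circ$. Self-duality gives $\rho\otimes\chi^2\cong\rho$. Since $V|_{G^\circ}$ is irreducible, $\chi^2=1$. Taking determinants gives $\chi^{2g+1}=1$. So $\chi=1$.

The standard transfers agree by strong multiplicity one. The weights agree because the Hodge–Tate weights do.

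Conversely, if the transfers agree, (1) gives $a_p^{2d}=(a_p')^{2d}$ whenever $\epsilon^d=\epsilon'^d=1$. Since $D(1)\ne0$, we have $a_p\ne0$ on a set of positive density.

Finally, let $2g+1$ be squarefree, and let $G$ be the monodromy group of $\rho$ alone. The $V_i$ have distinct dimensions, so every $\theta$ acts as a scalar $\pm1$. Having determinant one, it is trivial. Thus $G$ is connected, and Lemma 6 shows that $\{p:a_p=0\}$ is thin. ∎

The condition $g=g'$ cannot be dropped for weak relations. A level one elliptic eigenform of weight $k$ and its genus 2 symmetric cube lift satisfy $a_p'=a_p^3-2p^{k-1}a_p$.

### 6.4 Proof of Theorem 4

By [Ar, Theorem 1.5.2], the standard parameter of $F$ is a sum of twists, by powers of $|\cdot|^{1/2}$, of self-dual cuspidal representations of level one. These are regular algebraic up to twist; see [CL, Chapter 8].

So (G1) gives a possibly reducible self-dual representation $\rho$ whose Frobenius eigenvalues are those of $\gamma_p$. It is unramified outside $\ell$ and crystalline at $\ell$, with Hodge–Tate weights $0,\pm h_i$. Define $\rho'$ likewise.

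Let $G$ be the monodromy group of $\rho\oplus\rho'\oplus\kappa$. A faithful representation of $G/G^\circ$ gives a Galois representation with finite image that is unramified outside $\ell$ and crystalline at $\ell$. It is therefore unramified everywhere. By Minkowski's theorem, $G$ is connected.

Let $M,M'$ be the sets of non-zero weights of $\rho,\rho'$. All weights have multiplicity one. As in §6.3, equation (1) and Lemma 6 show that
$$f=e^{w\kappa}\prod_{\mu\in M}(1+e^\mu),\qquad f'=e^{w'\kappa}\prod_{\mu\in M'}(1+e^\mu)$$
are algebraically dependent.

Suppose they are collinear. The support of $f$ is symmetric about $w\kappa\ne0$, so the line is $\mathbb Q\kappa$, and it contains $M$. Comparing Hodge–Tate weights gives $M=\{\pm h_i\kappa\}$. The $h_i$ are distinct positive integers, so
$$p^{-w/2}|a_p|=\prod_{i=1}^g(p^{h_i/2}+p^{-h_i/2})\ \ge\ \prod_{i=1}^g(p^{i/2}+p^{-i/2}).$$

The right side is the normalised $T(p)$-eigenvalue of the trivial representation. By the equality case of the triangle inequality, a unitary spherical representation reaches this bound only if the double coset of $T(p)$ stabilises the spherical line. That double coset generates $GSp_{2g}(\mathbb Q_p)$, so the local representation is one-dimensional. By strong approximation, this is impossible for a cusp form.

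Lemma 9 now gives $M=M'$. Since $G$ is connected, $\rho\cong\rho'$. So the genera, the weights and almost all standard parameters agree.

By [At, Theorem 1.3], level one cuspidal eigenforms of the same scalar weight with the same standard parameters at almost all primes are proportional. ∎

### 6.5 Proof of Theorem 5

We first show that each standard Galois representation $\rho_j$ has monodromy group $SO_{2g_j+1}$. For the forms of [KW], this follows from (G2) and $PGSp_4\cong SO_5$.

For the others we use §6.1 and rule out the remaining possibilities.

- If $V$ is a non-trivial tensor product, both factors have the weight $0$. Then $h_1$ is a sum of two positive Hodge–Tate weights of $V$.
- If $V=\operatorname{Sym}^{2g}$ with $g\ge2$, then $h_1=h_2+h_g$.
- If $V$ is the 7-dimensional representation of $G_2$, then $h_1=h_2+h_3$.

Each contradicts the hypothesis on the weights.

The rest is the Goursat argument of Ribet, used also in [KW]. The groups $SO_{2g+1}$ are simple and have only inner automorphisms, and the $\rho_j$ are pairwise non-isomorphic. So the joint monodromy group surjects onto every pair of factors. The factors are perfect, so it is their full product. Adjoining $\kappa$ gives the connected group $\mathbb G_m\times\prod_jSO_{2g_j+1}$.

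On $SO_{2g+1}$, the functions $\operatorname{tr}\wedge^i$ for $1\le i\le g$ are algebraically independent, and $D=2\sum_{i=0}^g\operatorname{tr}\wedge^i$. So $D,\operatorname{tr}\wedge^1,\dots,\operatorname{tr}\wedge^{g-1}$ are algebraically independent.

Multiply $P$ over all sign changes of the variables $a_p(\pi_j)$. Fix the values of the central characters, and substitute (1). This gives a non-zero regular class function on the connected monodromy group, which vanishes at the corresponding Frobenius elements. The central characters take only finitely many values, so Lemma 6 completes the proof. ∎

## References

[AC] J. Arthur, L. Clozel, *Simple Algebras, Base Change, and the Advanced Theory of the Trace Formula*, Ann. of Math. Studies 120, 1989.

[Ar] J. Arthur, *The Endoscopic Classification of Representations: Orthogonal and Symplectic Groups*, AMS Colloq. Publ. 61, 2013.

[At] H. Atobe, *Applications of Arthur's multiplicity formula to Siegel modular forms*, arXiv:1810.09089.

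[BLGGT] T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, *Potential automorphy and change of weight*, Ann. of Math. 179 (2014).

[CL] G. Chenevier, J. Lannes, *Automorphic Forms and Even Unimodular Lattices*, Springer, 2019.

[H] R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8, 1995.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[KW] A. Kumar, A. Weiss, *Distinguishing Siegel modular forms*, arXiv:2506.22264.

[PT] S. Patrikis, R. Taylor, *Automorphy and irreducibility of some $l$-adic representations*, Compos. Math. 151 (2015).

[R1] C. S. Rajan, *On strong multiplicity one for $l$-adic representations*, Int. Math. Res. Not. (1998).

[R2] C. S. Rajan, *Recovering $l$-adic representations*, arXiv:math/0207308.

[Sc] A. Schinzel, *Polynomials with Special Regard to Reducibility*, Cambridge Univ. Press, 2000.

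[Se] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981).

[Sen] S. Sen, *Lie algebras of Galois groups arising from Hodge–Tate modules*, Ann. of Math. 97 (1973).

[W] A. Weiss, *On the images of Galois representations attached to low weight Siegel modular forms*, arXiv:1802.08537.

[X] B. Xu, *Global L-packets of quasisplit $GSp(2n)$ and $GO(2n)$*, arXiv:2103.15300.
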